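# Failure of Lebeau's decay formula for bounded measurable damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth damping on a closed Riemannian manifold, Lebeau's formula expresses the decay rate of damped waves through the spectral gap and the averages of the damping along geodesics. We prove that the formula is false for bounded measurable dampings, by an arbitrarily large factor, on every closed manifold that has a non-closed geodesic. On the standard torus of revolution, we show that the decay rate has no positive lower bound at all in terms of the spectral gap, the long-time geodesic averages and the supremum of the damping.

## 1. Introduction

### 1.1. Statement of results

Let $(X,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, and let $a\geq 0$ be a bounded Borel function on $X$. We consider the damped wave equation and its energy,
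$$
(\partial_t^2-\Delta+2a\partial_t)u=0,\qquad E(u,t)=\tfrac12\int_X|\nabla u|^2+|\partial_tu|^2 .\tag{1.1}
$$
Let $\mathcal E(a,t)$ be the supremum of $E(u,t)$ over solutions with $E(u,0)=1$. The *decay rate* is
$$
\alpha(a)=\sup\{\beta:\ \sup_{t\ge0}e^{\beta t}\mathcal E(a,t)<\infty\}.
$$

There are two classical obstructions to fast decay. The first comes from solutions $e^{zt}v$. We call $z$ an *eigenvalue* if $(z^2+2az-\Delta)v=0$ for some $v\neq0$, and define the spectral gap
$$
\mathcal D(a)=\inf\{-\operatorname{Re}z:\ z\ne0\text{ is an eigenvalue}\}\geq 0.
$$
The second comes from wave packets following a geodesic. With the infimum taken over all unit speed geodesics, set
$$
\mathcal C_T(a)=\inf_\gamma\frac1T\int_0^Ta(\gamma(t))\,dt,\qquad \mathcal C_\infty(a)=\lim_{T\to\infty}\mathcal C_T(a)=\sup_{T>0}\mathcal C_T(a).
$$
Lebeau [Le] proved that for smooth $a$ there is no other obstruction:
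$$
\alpha(a)=2\Lambda(a),\qquad\text{where }\ \Lambda(a)=\min\{\mathcal D(a),\mathcal C_\infty(a)\}.\tag{1.2}
$$

Neither side of (1.2) involves derivatives of $a$, and the dampings that arise in control and optimal design are usually discontinuous. It is therefore natural to ask whether (1.2) holds for all bounded $a$. We show that the lower bound $\alpha\geq2\Lambda$ is false. Replacing the infimum in $\mathcal C_T$ by an essential infimum can only increase $\Lambda$, so the failure has nothing to do with null sets.

**Theorem 1** (Failure of the formula). *There are absolute constants $C,c>0$ with the following property. Suppose that $X$ has a non-closed geodesic. Let $a_0\ge0$ be smooth, and let $N\ge1$, $\theta\in(0,1]$ and $\varepsilon>0$. Then there is a Borel function $a$, equal to $a_0$ outside a set of volume less than $\varepsilon$, such that*
$$
(1-\theta)a_0\le a\le(1+4\pi\theta N)a_0
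$$
*and*

1. $\int_0^1(a-a_0)(\gamma(t))\,dt\ge-\varepsilon$ *for every geodesic $\gamma$;*
2. $\Lambda(a)\ge\Lambda(a_0)-\varepsilon$;
3. $\alpha(a)\le2\,(1-\theta+C\theta e^{-cN}+\varepsilon)\max a_0$.

For example, let $a_0=k>0$ be constant, with $k^2$ below the first positive eigenvalue of $-\Delta$. Then $\Lambda(a_0)=k$. Taking $\theta<1$ close to $1$, $N$ large and $\varepsilon$ small, we obtain dampings bounded above and below by positive constants for which $\alpha/\Lambda$ is arbitrarily small. Fixing instead $N$ with $Ce^{-cN}\le\frac12$ and taking $\varepsilon\ll\theta\ll1$, we see that (1.2) fails for arbitrarily small $L^\infty$ perturbations of a constant.

In Theorem 1, making $\alpha/\Lambda$ small requires $\sup a/\Lambda$ to grow, although only logarithmically. One could still hope for a lower bound on $\alpha$ that depends on both $\Lambda$ and $\sup a$. Our second result rules this out on a fixed analytic surface.

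**Theorem 2** (Absence of a lower bound). *Let $X=(\mathbb R/2\pi\mathbb Z)^2$ with the metric $dr^2+(2-\cos r)^2d\varphi^2$. There is $\beta>0$ such that, for every $\varepsilon>0$, there is a Borel function $a$, smooth outside one closed geodesic, with*
$$
0\le a\le1,\qquad \mathcal D(a)\ge\beta,\qquad\mathcal C_\infty(a)\ge\beta,\qquad\alpha(a)\le\varepsilon .
$$

### 1.2. A periodic example

Both theorems rest on a disagreement between waves and rays for the free Schrödinger equation on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Give $\mathbb T$ its probability measure, and write
$$
V(\tau)=e^{i\tau\partial_y^2},\qquad \tau_l=(2l-1)\pi/4\quad(l=1,2,3).
$$
Note that $V(2\pi)=I$.

**Proposition 1.1.** *There are $p_1,p_2,p_3\in C^\infty(\mathbb T;[0,1])$, each of mean at least $\frac12$, with the following properties.*

(a) *If $y_1,y_2,y_3\in\mathbb R$ and $y_1+y_3=2y_2$, then $p_l(y_l)=1$ for some $l$.*

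(b) *For every $N\ge1$ there is a unit vector $f_N\in L^2(\mathbb T)$ such that*
$$
\|p_l\,V(\tau_l+s)f_N\|\le Ce^{-cN}\qquad\text{for }|s|\le1/N,\quad l=1,2,3 .
$$

Thus three equally spaced absorbing gratings stop every straight line, while one wave passes through all three with exponentially small loss. The proof is in Appendix A.

### 1.3. Related work

Exponential decay under the geometric control condition $\mathcal C_\infty>0$ goes back to Rauch–Taylor [RT]. For smooth dampings, Sjöstrand [Sj] studied the distribution of the eigenvalues, and Klein [Kl] extended (1.2) to systems. On an interval, Cox–Zuazua [CZ] showed that the spectrum determines the decay rate when $a$ has bounded variation.

For multiples of characteristic functions, the quantities in (1.2) have been studied by Asch–Lebeau [AL] and Hébrard–Humbert [HH]. Humbert–Privat–Trélat [HPT] proved an analogous formula for the large-time observability constant, under a condition on geodesics grazing the observation set. Lebeau's example of an open hemisphere, recalled in [BG], has $\alpha>0$ although the equator is undamped. That discrepancy is due to a null set of geodesics and has the opposite sign to ours. We know of no earlier example with $\alpha<2\Lambda$.

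Burq–Gérard [BG] formulated a geometric control condition for $L^\infty$ dampings, proved it necessary for $\alpha>0$, and conjectured that it is sufficient. They verified this for polygonal dampings on flat two-tori. Rouveyrol [Ro] obtained sufficient conditions for polyhedral dampings in higher dimensions, and Jaye–Sethi [JS] proved the conjecture for $a\in H^{1/2}\cap L^\infty$ on the flat two-torus.

Our theorems concern the value of $\alpha$ and do not decide the Burq–Gérard conjecture, since the control time in Theorem 2 grows as $\varepsilon\to0$. They do show that no proof of it can give a rate depending only on $X$, $\mathcal D$, $\mathcal C_\infty$ and $\sup a$. For a related failure of line integrals to give *upper* bounds on weighted norms of waves, see Cairo [Ca].

Proposition 1.1 uses the fractional Talbot effect [BK]. Similar conflicts between quantum position measurements and classical trajectories appear in Clifton [Cl] and Tsirelson [Ts].

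### 1.4. Strategy of proof

At distance $O(h^{1/2})$ from a geodesic, a wave of frequency $1/h$ obeys a Schrödinger equation in the transverse variables, and neighbouring geodesics become the rays of that equation. We insert the gratings of Proposition 1.1 at this scale along a long geodesic segment. Every geodesic remains damped, but a suitable wave packet crosses the segment with a small rate of loss.

If the geodesic is not closed, the packet cannot return to its starting point, and we show that no slowly decaying eigenmode is created. The proof uses defect measures. To exclude backscattering, we commute the singular coefficient only with a vector field tangent to the segment. This is an elementary form of the b-calculus argument used for singular potentials in [GW]. Repeating the construction on longer segments and at smaller scales produces the damping.

A small loss per period does not in itself imply slow decay over many periods, because the damped evolution is not normal. For Theorem 1 we make the period very short, so that the evolution averages to a self-adjoint one. For Theorem 2 we use geodesics along which the Schrödinger time almost stops on long intervals, and we bound the spectral radius of the period map directly.

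Section 2 collects preliminaries, and Section 3 studies a single modification of the damping. Theorems 1 and 2 are proved in Sections 4 and 5.

## 2. Spectral and geometric preliminaries

### 2.1. Limits of dampings

**Lemma 2.1.** *Suppose that $a_j\ge0$ are uniformly bounded and $a_j\to a$ in measure. Then*
$$
\mathcal E(a,T)\le\liminf_j\mathcal E(a_j,T),\qquad \mathcal D(a)\ge\limsup_j\mathcal D(a_j).
$$

*Proof.* Let $u$ and $u_j$ solve (1.1) with dampings $a$ and $a_j$ and the same data. Then $u_j-u$ solves the equation with damping $a_j$, zero data and source $2(a-a_j)\partial_tu$. The source tends to zero in $L^1([0,T];L^2)$, so the energy inequality gives the first claim.

Multiplication by $a_j-a$ tends to zero strongly on $L^2$. By compactness of the embedding, it tends to zero in norm as a map $H^2\to L^2$. Hence the holomorphic Fredholm families $z^2+2a_jz-\Delta$ converge in norm, locally uniformly in $z$. The limit family is invertible for $z>0$. By the operator Rouché theorem [GS], every eigenvalue for $a$ is a limit of eigenvalues for $a_j$. ∎

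### 2.2. Non-closed geodesics

We identify the unit tangent and cotangent bundles, and write $\Phi_t$ for the geodesic flow on $SX$ and $\mathsf H$ for its generator.

Fix a non-closed geodesic $\gamma$. Its self-intersections are transversal. Indeed, if $s\ne t$, then $\dot\gamma(s)=\dot\gamma(t)$ would make $\gamma$ closed, while $\dot\gamma(s)=-\dot\gamma(t)$ would force $\dot\gamma(\frac{s+t}2)=0$. So every compact segment has finitely many self-intersections.

For compact $J\subset\mathbb R$, put
$$
K=\gamma(J),\qquad K^\pm=\{\pm\dot\gamma(t):t\in J\},\qquad K^0=S_KX\setminus(K^+\cup K^-).
$$
Transversal intersections of two geodesics are isolated in the plane of their parameters. Therefore
$$
\text{each orbit of }\Phi_t\text{ meets }K^0\text{ at only countably many times.}\tag{2.1}
$$

For closed $F\subset X$, let
$$
d_\gamma(F)=\limsup_{T\to\infty}T^{-1}\big|\{t\in[0,T]:\gamma(t)\in F\}\big|.
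$$

**Lemma 2.2.** *If $K_r$ is the closed $r$-neighbourhood of $K$, then $d_\gamma(K_r)\to0$ as $r\to0$.*

*Proof.* Otherwise, limits of time averages along $\gamma$ give invariant probability measures with mass at least some $c>0$ on $S_{K_r}X$, for arbitrarily small $r$. A weak limit of these has mass at least $c$ on $S_KX$.

But an invariant probability measure vanishes on $K^0$, by (2.1) and Fubini's theorem. It also vanishes on $K^\pm$, each of which has infinitely many disjoint translates under the flow. ∎

### 2.3. The transverse Schrödinger equation

Let $d=n-1$, and let $(t,x)\in\mathbb R\times\mathbb R^d$ be Fermi coordinates along $\gamma$, defined by a parallel normal frame. They give a local diffeomorphism near $x=0$. Normal Jacobi fields are the solutions of $\ddot x+\mathsf R(t)x=0$, where $\mathsf R$ is a symmetric matrix. From now on all Jacobi fields are normal.

A nonzero Jacobi field has isolated zeros. By compactness of the unit sphere of initial data, it follows that for every bounded interval $I$ and every $M$,
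$$
\big|\{t\in I:|x(t)|\le M\}\big|\to0\quad\text{as }|x(0)|+|\dot x(0)|\to\infty.\tag{2.2}
$$

Let $Y,Z$ be the matrix solutions with $Y(0)=\dot Z(0)=I$ and $\dot Y(0)=Z(0)=0$. The zeros of $\det Y$, called focal times, are isolated. Away from them, the Wronskian identities show that
$$
S=Y^{-1}Z\ \text{ is symmetric},\qquad\dot S=Y^{-1}(Y^{-1})^{\top}>0.
$$

Let $\mathcal U(t)$ be the unitary propagator on $L^2(\mathbb R^d)$ of
$$
H(t)=\tfrac12\big(-\Delta_x+\mathsf R(t)x\cdot x\big).
$$
Since $H$ is quadratic, $\mathcal U^*x\,\mathcal U=Yx+ZD_x$, where $D_x=-i\nabla_x$. For bounded $F$ and non-focal $t$ this gives
$$
\mathcal U(t)^*F\big(Y(t)^{-1}x\big)\,\mathcal U(t)=e^{\frac i2S(t)D_x\cdot D_x}\,F(x)\,e^{-\frac i2S(t)D_x\cdot D_x}.\tag{2.3}
$$

## 3. Dampings modified along a geodesic

In this section $a\ge0$ is smooth, $\gamma$ is a non-closed geodesic, and $\mathsf a(t)=a(\gamma(t))$. Fix $T>0$ and $b\in C_c^\infty((0,T)\times\mathbb R^d)$ with $b\ge-1$. Let $J$ be the projection of $\operatorname{supp}b$ to the $t$-axis. We assume that
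$$
\gamma(t)\ne\gamma(t')\qquad\text{for }t\in J,\quad t'\in[-1,T+1]\setminus\{t\}.\tag{3.1}
$$
Fermi coordinates then form a chart near $K=\gamma(J)$. For small $h>0$, define
$$
b^h(t,x)=b(t,h^{-1/2}x),\qquad a^h=a\,(1+b^h),
$$
with $b^h$ extended by zero to $X$. The functions $a^h$ are smooth, nonnegative and uniformly bounded. They equal $a$ outside an $O(h^{1/2})$-neighbourhood of $K$.

### 3.1. Geodesic averages

**Lemma 3.1.** *Fix $T_0>0$. Let $h\to0$ along a sequence, and let $\gamma_h$ be arbitrary geodesics. After passing to a subsequence, one of the following holds.*

(i) $\int_0^{T_0}(a^h-a)(\gamma_h)\,dt\to0$.

(ii) *There are an interval $I$ of length $T_0$ meeting $J$, and a Jacobi field $x$, such that*
$$
\int_0^{T_0}a(\gamma_h)\,dt\to\int_I\mathsf a\,dt,\qquad\int_0^{T_0}(a^h-a)(\gamma_h)\,dt\to\int_I\mathsf a(t)\,b(t,x(t))\,dt .
$$

*Proof.* We may assume that $\gamma_h$ converges to a geodesic. If the lift of the limit segment to $SX$ avoids $K^\pm$, then (i) follows from (2.1) and dominated convergence.

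Otherwise the limit segment is $\gamma|_I$, up to orientation, with $I\cap J\neq\emptyset$. Write $\gamma_h$ as a graph $x=x_h(t)$ in Fermi coordinates along $\gamma$. Its length element is $(1+o(1))\,dt$. Discarding the finitely many self-intersection times, we obtain
$$
\int_0^{T_0}(a^h-a)(\gamma_h)\,dt=\int_I\mathsf a(t)\,b\big(t,h^{-1/2}x_h(t)\big)\,dt+o(1).
$$

Let $\rho_h\to0$ be the norm of $(x_h,\dot x_h)$ at one point of $I$. If $\rho_h=0$ along a subsequence, then (ii) holds with $x=0$. If not, linearizing the geodesic equation shows that a subsequence of $x_h/\rho_h$ converges uniformly to a nonzero Jacobi field. We then get (i) if $h^{-1/2}\rho_h\to\infty$, and (ii) if $h^{-1/2}\rho_h$ has a finite subsequential limit. ∎

### 3.2. Wave packets

**Lemma 3.2.** *Let $w$ solve*
$$
i\partial_tw=H(t)w-i\,\mathsf a(t)\big(1+b(t,x)\big)w,\qquad\|w(0)\|_{L^2(\mathbb R^d)}=1.\tag{3.2}
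$$
*Then $\liminf_{h\to0}\mathcal E(a^h,T)\ge\|w(T)\|^2$.*

*Proof.* This is the usual beam construction [Ra] with a general profile. By density we may assume that $w(0)$ is Schwartz. Then $w$ is smooth in $t$ with Schwartz values, because $\mathcal U(t)$ and multiplication by $b$ are bounded on the domain of each power of $-\Delta_x+|x|^2$.

In this proof $s$ denotes the coordinate along $\gamma$ and $t$ denotes time. In Fermi coordinates,
$$
\Delta=(1+\mathsf Rx\cdot x)\partial_s^2+\Delta_x+O(|x|^3)\partial_s^2+O(|x|^2)\partial_s\partial_x+O(|x|^2)\partial_x^2+O(|x|)\partial_{s,x}.
$$
Take $\phi\in C_c^\infty(\mathbb R)$, supported close to $0$, with $\|\phi\|_{L^2}=1$. Set
$$
U(t,s,x)=h^{1-d/4}e^{i(s-t)/h}\,\phi(s-t)\,w(s,h^{-1/2}x),
$$
cut off to a fixed small neighbourhood of $x=0$. At each time $t\in[0,T]$ it is supported in a coordinate patch, so it defines a function on $X$. By (3.1), on its support
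$$
a^h=\mathsf a(s)\big(1+b(s,h^{-1/2}x)\big)+O(|x|).
$$
Substitution gives
$$
(\partial_t^2-\Delta+2a^h\partial_t)U=2h^{-d/4}e^{i(s-t)/h}\phi\cdot\big[-i\partial_sw+Hw-i\mathsf a(1+b)w\big]+O_{L^2}(h^{1/2}),
$$
and the bracket vanishes.

By the energy inequality, the exact solution $u$ with the same Cauchy data as $U$ satisfies
$$
E(u,t)=\int|\phi(s-t)|^2\,\|w(s)\|^2\,ds+o(1),\qquad0\le t\le T.
$$
Shrinking the support of $\phi$ proves the lemma. ∎

### 3.3. Eigenvalues

**Proposition 3.3.** $\liminf_{h\to0}\mathcal D(a^h)\ge\Lambda(a)$.

*Proof.* Suppose not. Then along a sequence $h\to0$ there are $z_h\neq0$ and $v_h$ with
$$
(z_h^2+2a^hz_h-\Delta)v_h=0,\qquad\|v_h\|=1,\qquad-\operatorname{Re}z_h\to\beta\in[0,\Lambda(a)).
$$
We pass to subsequences freely.

*Step 1: bounded frequencies.* Suppose $z_h\to z$. Then $v_h\to v$ in $L^2$, and $(z^2+2az-\Delta)v=0$. Since $\beta<\mathcal D(a)$, we must have $z=0$, and $v$ is a nonzero constant. Integrating the equation for $v_h$ and dividing by $z_h$ gives $\int(z_h+2a^h)v_h=0$. Hence $\int a=0$, which contradicts $\Lambda(a)>0$.

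*Step 2: the transport equation.* After complex conjugation if necessary, we may now assume that $\operatorname{Im}z_h=-1/\hbar$ with $\hbar\to0^+$. No relation between $\hbar$ and $h$ is assumed. With $F_h=a^hv_h$,
$$
(-\hbar^2\Delta-1)v_h=2i\hbar(F_h-\beta v_h)+o_{L^2}(\hbar).\tag{3.3}
$$

Take the matrix-valued defect measure of $(v_h,F_h)$ at scale $\hbar$ (cf. [Zw, Chapter 5]). Call its diagonal entries $\mu$ and $\mu_F$. By (3.3), $\mu$ is a probability measure on $SX$. Since the matrix is nonnegative, its off-diagonal entry has the form $m\mu$, where
$$
|m|^2\mu\le\mu_F.
$$
Outside $S_KX$ we have $m=a$.

Put $\kappa=2(\operatorname{Re}m-\beta)\in L^2(\mu)$. Commuting $-\hbar^2\Delta$ with the quantization of a real symbol $q$, and using (3.3), gives
$$
\int\mathsf Hq\,d\mu=\int\kappa q\,d\mu,\qquad q\in C^\infty(SX).\tag{3.4}
$$
Consequently
$$
\int q\circ\Phi_t\,d\mu-\int q\,d\mu=\int_0^t\!\!\int\kappa\,(q\circ\Phi_s)\,d\mu\,ds.\tag{3.5}
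$$
This is an identity between finite measures, so it holds for all bounded Borel $q$. In particular $t\mapsto\mu(\Phi_{-t}K^0)$ is continuous. Its integral vanishes by (2.1), so $\mu(K^0)=0$.

*Step 3: $\kappa$ is bounded.* In the Fermi chart near $K$, the tangential derivative $\partial_ta^h$ is bounded uniformly in $h$. For a real smooth cutoff $\chi$ in this chart, it follows that
$$
\|\chi(\hbar D_t\pm1)F_h\|\le C\|\chi(\hbar D_t\pm1)v_h\|+O(\hbar),
$$
with $C$ independent of $\chi$. The sequence $v_h$ is bounded in the semiclassical Sobolev space $H^2_\hbar$. Passing to the limit therefore yields
$$
\int\chi^2(\xi_t\pm1)^2\,d\mu_F\le C^2\int\chi^2(\xi_t\pm1)^2\,d\mu,
$$
where $\xi_t$ is dual to $t$. This is an inequality between measures on $X$, and we restrict it to $K$.

Over $K$, the measure $(\xi_t\pm1)^2\mu$ equals $4\mu|_{K^\pm}$, because $\mu(K^0)=0$ and $\xi_t=\mp1$ on $K^\mp$. The projection $K^\pm\to K$ is bijective. Hence $\mu_F\le C^2\mu$ on $K^\pm$, and $|m|\le C$ there.

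We may thus choose $\kappa$ bounded everywhere and equal to $2(a-\beta)$ outside $K^+\cup K^-$.

*Step 4: $\mu(K^\pm)=0$.* The orbit containing $K^+$ is parametrized injectively by $t\in\mathbb R$. Apply (3.5) to functions $q\in C_c^\infty(\mathbb R)$ on this orbit, extended by zero to $SX$. It shows that the restriction of $\mu$ to the orbit has distributional derivative $-\kappa\mu$. The restriction is therefore $\rho(t)\,dt$, with
$$
\rho(-t)=\rho(0)\exp\int_{-t}^0\kappa .
$$
Since $\beta<\mathcal C_\infty(a)$, the exponential tends to infinity as $t\to\infty$. As $\mu$ is finite, $\rho\equiv0$. The same argument applies to $K^-$.

*Step 5: conclusion.* We now know that $\kappa=2(a-\beta)$ almost everywhere for $\mu$. Choose $T_1$ such that $\bar a=T_1^{-1}\int_0^{T_1}a\circ\Phi_t\,dt>\beta$ on $SX$, and set
$$
q=\exp\Big(-\frac2{T_1}\int_0^{T_1}(T_1-t)\,a\circ\Phi_t\,dt\Big).
$$
Then $\mathsf Hq=2(a-\bar a)q$. So (3.4) gives $\int(\bar a-\beta)q\,d\mu=0$, which is impossible. ∎

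## 4. Periodic profiles

### 4.1. Reduction to the circle

We keep the notation of Section 3. Fix $\chi\in C_c^\infty((0,T);[0,1])$ whose support is a finite union of intervals, contains no focal time, and satisfies (3.1) in place of $J$. Fix also $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ near $0$.

Given parameters $\omega,R>0$ and a smooth function $Q\ge0$ on $\operatorname{supp}\chi\times\mathbb T$, we take
$$
b(t,x)=\chi(t)\,\zeta\Big(\frac y{\omega R^2}\Big)\big(Q(t,\omega y_1)-1\big),\qquad y=Y(t)^{-1}x.\tag{4.1}
$$
Thus $1+b$ is a convex combination of $1$ and $Q$. Put
$$
\sigma(t)=\tfrac12S_{11}(t),\qquad\tau(t)=\omega^2\sigma(t),\qquad\widetilde Q(t)=V(-\tau(t))\,Q(t,\cdot)\,V(\tau(t)).
$$
We have $\dot\sigma>0$ on $\operatorname{supp}\chi$. In terms of $v=\mathcal U^*w$, equation (3.2) reads
$$
\dot v=-\mathsf a(t)\big(1+B(t)\big)v,\qquad B(t)=\mathcal U(t)^*b(t,\cdot)\,\mathcal U(t).\tag{4.2}
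$$

Choose $G\in L^2(\mathbb R^d)$ of norm one with $\widehat G\in C_c^\infty(\{|\eta|<\frac12\})$, and define
$$
(\iota f)(x)=f(\omega x_1)\,(\omega R)^{-d/2}\,G\big(x/(\omega R)\big).
$$
If $\omega^2R\ge1$, the images of distinct Fourier modes have disjoint Fourier supports. Hence $\iota:L^2(\mathbb T)\to L^2(\mathbb R^d)$ is an isometry.

**Lemma 4.1.** *As $R\to\infty$,*
$$
\big\|B(t)\iota f-\chi(t)\,\iota\big(\widetilde Q(t)-1\big)f\big\|\to0 .
$$
*The convergence is uniform for $t\in[0,T]$, $\omega\ge\omega_0>0$, $f$ in a compact subset of $L^2(\mathbb T)$, and $Q(t,\cdot)$ in a compact subset of $C(\mathbb T)$.*

*Proof.* Let $t\in\operatorname{supp}\chi$ and $f=e^{ijy}$. The Fourier support of $\iota f$ consists of points $\xi=j\omega e_1+\eta/(\omega R)$ with $|\eta|<\frac12$. At such points $\frac12S\xi\cdot\xi=j^2\tau+O_j(R^{-1})$. It follows that
$$
\big\|e^{\mp\frac i2SD_x\cdot D_x}\iota f-\iota V(\pm\tau)f\big\|\to0,\qquad\big\|\big(1-\zeta(x/\omega R^2)\big)\iota f\big\|\to0,
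$$
uniformly in $t$ and $\omega$. The operators involved are uniformly bounded, so these limits hold uniformly for $f$ in any compact set.

Multiplication by $Q(t,\omega x_1)$ sends $\iota f$ exactly to $\iota(Q(t,\cdot)f)$. Now write $B(t)$ using (2.3) and apply its factors one at a time. The intermediate functions on $\mathbb T$ remain in a compact set, since $V$ is strongly continuous and periodic. ∎

### 4.2. Averaging

Fix $\psi\in C_c^\infty((-\frac12,\frac12);[0,2])$ with integral $1$. For $N\ge1$ and $\theta\in(0,1]$, define
$$
P(\tau,y)=1-\theta+2\pi\theta N\sum_{l=1}^3\psi\big(N(\tau-\tau_l)\big)\,p_l(y),\qquad0\le\tau\le2\pi,
$$
and extend it periodically in $\tau$. Then $1-\theta\le P\le1+4\pi\theta N$.

An affine function takes values in arithmetic progression at the three times $\tau_l+s$. By Proposition 1.1(a),
$$
\int_{2\pi j}^{2\pi(j+1)}\big(P(\tau,y_0+v\tau)-1\big)\,d\tau\ge0\qquad(j\in\mathbb Z,\ \ y_0,v\in\mathbb R).\tag{4.3}
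$$
On the other hand, consider the self-adjoint operator
$$
\overline P=\frac1{2\pi}\int_0^{2\pi}V(-\tau)P(\tau,\cdot)V(\tau)\,d\tau .
$$
By Proposition 1.1(b),
$$
\delta:=\langle\overline Pf_N,f_N\rangle\le1-\theta+C\theta e^{-cN}.\tag{4.4}
$$

**Proposition 4.2.** *Let $\eta>0$, and take $Q(t,y)=P(\tau(t),y)$ in (4.1). If $R$ is large enough, and then $\omega$ is large enough, the following hold.*

(a) *For every interval $I$ and every Jacobi field $x$, $\ \int_I\mathsf a(t)\,b(t,x(t))\,dt\ge-\eta$.*

(b) *Some solution of (3.2) satisfies*
$$
\|w(T)\|\ge\tfrac12\exp\Big(-\int_0^T\mathsf a\,(1-\chi+\delta\chi)\,dt\Big).
$$

*Proof.* We begin with (b). Set
$$
f(t)=\exp\Big(-\int_0^t\mathsf a(1-\chi)\,ds-\overline P\int_0^t\mathsf a\chi\,ds\Big)f_N .
$$
This curve is independent of $R$ and $\omega$. The spectral theorem and Jensen's inequality give $\|e^{-s\overline P}f_N\|\ge e^{-s\delta}$, so
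$$
\|f(T)\|\ge\exp\Big(-\int_0^T\mathsf a\,(1-\chi+\delta\chi)\,dt\Big).
$$

By Lemma 4.1,
$$
\iota f(t)-\iota f_N+\int_0^t\mathsf a(1+B)\,\iota f\,ds=\iota\int_0^t\mathsf a\chi\,\big(\widetilde Q-\overline P\big)f\,ds+o(1)
$$
as $R\to\infty$, uniformly in $t\in[0,T]$ and $\omega\ge1$.

The integrand on the right has the form $F(s,\omega^2\sigma(s))$. Here $F$ is continuous, independent of $\omega$, and periodic with mean zero in its second argument. Since $\dot\sigma>0$, the integral tends to zero uniformly in $t$ as $\omega\to\infty$. To see this, approximate $F$ by trigonometric polynomials in its second argument and apply the Riemann–Lebesgue lemma.

The norm of $B$ is bounded independently of $R$ and $\omega$. By Gronwall's inequality, the solution of (4.2) with $v(0)=\iota f_N$ is therefore as close as we wish to $\iota f(T)$ at time $T$. This proves (b) for a fixed large $R$ and all large $\omega$.

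For (a), write $x=\omega\hat x$ and $\hat y=Y^{-1}\hat x$. Then
$$
b(t,x(t))=\chi(t)\,\zeta\big(\hat y(t)/R^2\big)\Big(P\big(\omega^2\sigma(t),\omega^2\hat y_1(t)\big)-1\Big).
$$
By (2.2) there is $M$, independent of $\omega$, such that (a) holds whenever the initial data of $\hat x$ have norm at least $M$.

For the remaining fields, $\hat y$ is bounded in $C^2(\operatorname{supp}\chi)$. Divide $I\cap\operatorname{supp}\chi$ into intervals on which $\tau$ runs through a period $[2\pi j,2\pi(j+1)]$. There are $O(\omega^2)$ of them, each of length $O(\omega^{-2})$, and a remainder of total length $O(\omega^{-2})$.

On each full period, $\omega^2\hat y_1$ is an affine function of $\tau$ up to $O(\omega^{-2})$, and the nonnegative weight $\mathsf a\chi\zeta/\dot\sigma$ is constant up to $O(\omega^{-2})$. Since $dt=d\tau/(\omega^2\dot\sigma)$, inequality (4.3) shows that each full period contributes at least $-C\omega^{-4}$. The total is at least $-C\omega^{-2}$, which proves (a) for large $\omega$. ∎

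### 4.3. Proof of Theorem 1

Fix a non-closed geodesic $\gamma$. Put $A=\max a_0$ and $\varepsilon'=\varepsilon/(1+4\pi N)$. We construct smooth dampings
$$
a_j=a_{j-1}\,(1+b_j^{h_j}),\qquad F_j=\operatorname{supp}b_j^{h_j},
$$
together with times $T_j\ge j$ and numbers $\eta_j>0$, such that:

1. $F_j$ is disjoint from $F_1,\dots,F_{j-1}$, and
$$
d_\gamma(F_j)<2^{-j}\varepsilon',\qquad\operatorname{vol}F_j<2^{-j}\min(\varepsilon,\eta_1,\dots,\eta_{j-1});
$$
2. the integral of $a_j-a_{j-1}$ over every unit geodesic segment is at least $-2^{-j}\varepsilon$;
3. $\Lambda(a_j)\ge\Lambda(a_{j-1})-2^{-j}\varepsilon$;
4. if $0\le a'\le(1+4\pi N)A$ and $a'=a_j$ outside a set of volume at most $\eta_j$, then
$$
\mathcal E(a',T_j)\ge\tfrac15e^{-2A(\delta+\varepsilon)T_j}.
$$

Each $b_j$ will come from Proposition 4.2. Since the supports are disjoint, we will have $(1-\theta)a_0\le a_j\le(1+4\pi\theta N)a_0$ at every stage.

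Suppose that $a_{j-1}$ has been constructed. By property 1, we can choose $T_j\ge j$ so that $\gamma|_{[0,T_j]}$ spends time less than $\varepsilon'T_j$ in $F_1\cup\dots\cup F_{j-1}$. Choose $\chi$ supported away from those times, from the focal times, and from the self-intersection times of $\gamma|_{[-1,T_j+1]}$. We may do so with $\chi=1$ outside a subset of $[0,T_j]$ of measure less than $\varepsilon'T_j$. For $\mathsf a=a_{j-1}\circ\gamma$, we then have
$$
\int_0^{T_j}\mathsf a\,(1-\chi+\delta\chi)\,dt\le A(\varepsilon+\delta)T_j .
$$

Let $b_j$ be given by Proposition 4.2 with $\eta=2^{-j-1}\varepsilon$, and take $h_j$ sufficiently small. Property 1 follows from Lemma 2.2, and property 2 from Lemma 3.1. Property 2 gives $\mathcal C_\infty(a_j)\ge\mathcal C_\infty(a_{j-1})-2^{-j}\varepsilon$, which together with Proposition 3.3 yields property 3. Lemma 3.2 gives the inequality in property 4, strictly, for $a'=a_j$. Lemma 2.1 then provides $\eta_j$. This completes the induction.

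Since the $F_j$ are disjoint, $a_j$ converges at every point to a Borel function $a$. It satisfies the stated pointwise bounds and equals $a_0$ outside $\bigcup F_j$, a set of volume less than $\varepsilon$.

The first assertion of the theorem follows from property 2 by dominated convergence. It implies $\mathcal C_\infty(a)\ge\mathcal C_\infty(a_0)-\varepsilon$. Property 3 and Lemma 2.1 give $\mathcal D(a)\ge\Lambda(a_0)-\varepsilon$, so the second assertion holds.

Finally, property 4 applies to $a'=a$ for every $j$, and $T_j\to\infty$. Hence $\alpha(a)\le2A(\delta+\varepsilon)$, and (4.4) gives the third assertion. ∎

## 5. The torus of revolution

Let $X$ be the surface of Theorem 2, and write $\varrho(r)=2-\cos r$. Fix $k\in(0,1]$ with $k^2$ below the first positive eigenvalue of $-\Delta$, so that $\mathcal D(k)=k$. Constants in this section are independent of the small parameter $\nu>0$.

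### 5.1. Geodesics that linger at the neck

Consider a geodesic with $r(0)=0$, $\dot r>0$ and Clairaut constant $\varrho^2\dot\varphi=\sqrt{1-\nu^2}$. Along it,
$$
\dot r=\frac W\varrho,\qquad W=\sqrt{\varrho^2-1+\nu^2}\asymp\nu+\operatorname{dist}(r,2\pi\mathbb Z).
$$
The function $W$ is the normal component of the Killing field $\partial_\varphi$, hence a Jacobi field. In the notation of Section 2.3 we have $Y=W/\nu$. There are no focal times, and
$$
dt=\frac{\varrho\,dr}W,\qquad dS=\frac{\nu^2\varrho\,dr}{W^3}.
$$

One lap $0\le r\le2\pi$ takes time $L\asymp\log(1/\nu)$ and increases $S$ by an amount comparable to $1$. Its middle part $\sqrt\nu\le r\le2\pi-\sqrt\nu$ takes time at least $c_1L$, for a constant $c_1\in(0,1)$, but increases $S$ only by $O(\nu)$.

Choose $\omega\asymp1$ so that $\tau=\frac12\omega^2S$ increases by exactly $\pi/2$ per lap. Let $t_l=(l-\frac12)L$. By the symmetry of each lap, $\tau(t_l)=\tau_l$. Thus, for some $N\asymp1/\nu$,
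$$
\tau(t+L)=\tau(t)+\frac\pi2,\qquad\dot\tau\ge c\nu^2,\qquad|\tau(t)-\tau_l|\le\frac1N\ \text{ if }|t-t_l|\le\frac{c_1L}2.\tag{5.1}
$$

Define
$$
Q(t,y)=\frac12\sum_{l=1}^3\psi\Big(\frac{t-t_l}{c_1L}\Big)p_l(y),\qquad0\le t\le4L,
$$
and extend it with period $4L$ in $t$. Then $0\le Q\le1$.

If $x$ is a Jacobi field, then $y=x/Y$ is an affine function of $\tau$. By (5.1), its values at $t,\ t+L,\ t+2L$ are in arithmetic progression. Proposition 1.1(a) therefore gives
$$
\int_{4jL}^{4(j+1)L}Q(t,\omega y(t))\,dt\ge\tfrac12c_1L,\qquad j\in\mathbb Z.\tag{5.2}
$$

### 5.2. The period map

The operator $\widetilde Q(t)$ is nonnegative and $4L$-periodic. Let $\Pi(t,s)$ be the propagator of $\dot f=-k\widetilde Q(t)f$ on $L^2(\mathbb T)$, and put $\Pi=\Pi(4L,0)$. These operators are contractions for $t\ge s$. By (5.1) and Proposition 1.1(b),
$$
\|\Pi f_N-f_N\|\le k\int_0^{4L}\|\widetilde Q(t)f_N\|\,dt\le CLe^{-c/\nu}.\tag{5.3}
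$$

**Proposition 5.1.** *For all sufficiently small $\nu$, the spectral radius of $\Pi$ is greater than $\frac12$.*

*Proof.* We first show that $\Pi$ is a small scalar plus a Hilbert–Schmidt operator of polynomial size. Let $m(t)$ be the mean of $Q(t,\cdot)$, and set
$$
e(t)=\exp\Big(-k\int_0^tm\,ds\Big),\qquad M(t)=k\int_0^t\big(\widetilde Q(s)-m(s)\big)\,ds .
$$
Each $p_l$ has mean at least $\frac12$, so $e_0:=e(4L)\le e^{-kc_1L/2}$. In particular $e_0\le\frac18$ for small $\nu$.

In the Fourier basis, $M(t)$ has zero diagonal, and its other entries are
$$
M_{jj'}(t)=k\int_0^t\widehat Q(s,j-j')\,e^{i(j^2-j'^2)\tau(s)}\,ds .
$$
As in Zygmund's argument [Zy], we use that $(j,j')\mapsto(j-j',j^2-j'^2)$ is injective off the diagonal. Changing variables from $s$ to $\tau\in[0,2\pi]$ and applying Bessel's inequality gives
$$
\|M(t)\|_{\mathrm{HS}}^2\le2\pi\int_0^{4L}\frac{ds}{\dot\tau(s)}\le CL\nu^{-2},\qquad0\le t\le4L.
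$$

We have $\partial_s\big(\Pi(4L,s)e(s)\big)=\Pi(4L,s)e(s)\dot M(s)$ in the strong sense. Integrating this identity, and then integrating by parts,
$$
e_0-\Pi=e_0M(4L)-\int_0^{4L}\Pi(4L,s)\,e(s)\,\dot M(s)M(s)\,ds .
$$
Since $\|\dot M\|\le1$, the operator $\mathcal K=\Pi-e_0$ satisfies
$$
\|\mathcal K\|_{\mathrm{HS}}^2\le CL^3\nu^{-2}\le\nu^{-3}
$$
for small $\nu$.

Suppose that the spectral radius of $\Pi$ is at most $\frac12$. The eigenvalues $\lambda_i$ of $\mathcal K$ then satisfy $|\lambda_i|\le\frac58$. For $|z|=\frac78$, put $\xi=(z-e_0)^{-1}$, so that $|\xi|\le\frac43$ and $|\xi\lambda_i|\le\frac56$. Carleman's inequality [DS, §XI.6] states that
$$
\Big|\prod_i(1-\xi\lambda_i)e^{\xi\lambda_i}\Big|\;\big\|(I-\xi\mathcal K)^{-1}\big\|\le\exp\Big(\tfrac12\big(1+|\xi|^2\|\mathcal K\|_{\mathrm{HS}}^2\big)\Big).
$$
The product has modulus at least $\exp(-C\sum|\lambda_i|^2)\ge\exp(-C\|\mathcal K\|^2_{\mathrm{HS}})$. Hence $\|(z-\Pi)^{-1}\|\le e^{C\nu^{-3}}$ on $|z|=\frac78$, and Cauchy's formula gives
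$$
\|\Pi^j\|\le(7/8)^j\,e^{C\nu^{-3}}.
$$
So $\|\Pi^j\|\le\frac12$ for some $j\le C'\nu^{-3}$. For this $j$, (5.3) gives
$$
\|\Pi^jf_N-f_N\|\le C''\nu^{-3}Le^{-c/\nu}<\tfrac12
$$
when $\nu$ is small. This contradicts $\|f_N\|=1$. ∎

### 5.3. Proof of Theorem 2

Put $\beta=c_1k/20$. During one lap, $\varphi$ increases by
$$
\int_0^{2\pi}\frac{\sqrt{1-\nu^2}}{\varrho W}\,dr,
$$
which is a continuous, strictly decreasing function of $\nu$. The geodesic is closed exactly when this number lies in $2\pi\mathbb Q$.

Choose such a value $\nu_*$, small enough that Proposition 5.1 holds near $\nu_*$ and that the corresponding lap time satisfies $L_*\ge1/\varepsilon$. The geodesics with parameter $\nu_*$ foliate $X$ by closed curves. Choose disjoint open annuli $U_1,U_2,\dots$, each a union of leaves, which accumulate only on one leaf $\gamma_*$. Let $T_0=9L_*$.

Starting from $a_0=k$, we construct smooth dampings $0\le a_j\le k$, with $a_j=a_{j-1}$ outside a compact subset of $U_j$, such that
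$$
\mathcal C_{T_0}(a_j)>\beta,\qquad\mathcal D(a_j)>\beta,\qquad\mathcal E(a_j,T_j)>4^{-j-2}\ \text{ for some }T_j\ge3jL_*.\tag{5.4}
$$
The first two inequalities hold for $j=0$.

Given $a_{j-1}$, choose $\nu$ near $\nu_*$ for which the geodesics are not closed, and let $\gamma$ be such a geodesic starting in $U_j\cap\{r=0\}$. Put $T_j=4jL$. If $\nu$ is close enough to $\nu_*$, then $0.9L_*<L<1.1L_*$ and $\gamma([-T_0,T_j+T_0])\subset U_j$. In particular $\mathsf a=k$ on this interval. As a non-periodic integral curve of a vector field on $X$, the geodesic $\gamma$ has no self-intersections, so (3.1) holds.

Define $b$ by (4.1), with the $Q$ and $\omega$ of Section 5.1. Then
$$
Q(t,\omega y)\le1+b(t,x)\le1 .
$$

By Proposition 5.1, $\|\Pi^j\|>2^{-j}$. If $\chi=1$ outside a sufficiently small subset of $[0,T_j]$, it follows that the equation
$$
\dot f=-k\big(1-\chi+\chi\widetilde Q\big)f
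$$
has a solution with $\|f(0)\|=1$ and $\|f(T_j)\|>2^{-j}$. For $R$ large, Lemma 4.1 and Gronwall's inequality then give a solution of (3.2) with $\|w(T_j)\|\ge2^{-j-1}$.

Set $a_j=a_{j-1}(1+b^h)$ with $h$ small. Lemma 3.2 gives the third inequality in (5.4). Proposition 3.3 gives the second, since $\Lambda(a_{j-1})>\beta$.

For the first inequality we use Lemma 3.1. In case (i), the limiting average of the damping is at least $\mathcal C_{T_0}(a_{j-1})>\beta$. In case (ii), the interval $I$ has length $T_0>8L$, so it contains a full period of the form used in (5.2). The limiting average is then at least $kc_1L/(2T_0)>\beta$. This proves (5.4).

As in Section 4.3, we take each $h$ so small that, by Lemma 2.1, the bounds on $\mathcal E(\cdot,T_j)$ survive all later modifications. The pointwise limit $a$ is smooth outside $\gamma_*$ and satisfies $0\le a\le1$. Dominated convergence gives $\mathcal C_\infty(a)\ge\mathcal C_{T_0}(a)\ge\beta$, and Lemma 2.1 gives $\mathcal D(a)\ge\beta$. Finally, $\mathcal E(a,T_j)\ge4^{-j-2}$ for all $j$, so
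$$
\alpha(a)\le\frac{\log4}{3L_*}\le\varepsilon .\qquad\blacksquare
$$

## Appendix A. Proof of Proposition 1.1

Let
$$
\Sigma_1=2\pi\mathbb Z,\qquad\Sigma_2=\pi\mathbb Z,\qquad\Sigma_3=\pi+2\pi\mathbb Z.
$$
Choose $p_l\in C^\infty(\mathbb T;[0,1])$ equal to $0$ within distance $\pi/8$ of $\Sigma_l$, and equal to $1$ at distance at least $\pi/4$ from $\Sigma_l$. Each $p_l$ has mean at least $\frac12$.

If $p_l(y_l)<1$ for all $l$, then $y_1+y_3-2y_2$ lies at distance less than $\pi$ from $\pi+2\pi\mathbb Z$, so it is nonzero. This proves (a).

For (b), let $\Theta(y)=\sum_{j\in\mathbb Z}e^{-j^2/N}e^{ijy}$, so that $\|\Theta\|\ge1$. With $z=N^{-1}+is$, Poisson summation gives
$$
V(s)\Theta(y)=\sqrt{\frac\pi z}\,\sum_{j\in\mathbb Z}e^{-(y-2\pi j)^2/(4z)}.
$$
For $|s|\le1/N$ we have $|z|\ge1/N$ and $\operatorname{Re}(1/z)\ge N/2$. Hence
$$
|V(s)\Theta(y)|\le Ce^{-cN}\qquad\text{if }\operatorname{dist}(y,\Sigma_1)\ge\pi/8.
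$$

Let $\mathsf T$ denote translation by $\pi$. Checking even and odd Fourier modes separately gives
$$
V(\pi/2)=\frac{1-i}2\,I+\frac{1+i}2\,\mathsf T,\qquad V(\pi)=\mathsf T.
$$
Thus $V(s+\pi/2)\Theta$ and $V(s+\pi)\Theta$ obey the same bound, with $\Sigma_2$ and $\Sigma_3$ respectively in place of $\Sigma_1$. The function $f_N=V(-\tau_1)\Theta/\|\Theta\|$ therefore satisfies (b). ∎
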